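\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Prop}[theorem]{Proposition}
\newtheorem{Lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{exmp}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\Projan}{Projan}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{A direct proof of the equisingularity criterion for EIDS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gaffney and Ruas characterized the Whitney equisingular good families of essentially isolated determinantal singularities (EIDS) by the constancy of one number for each stratum. We deduce their theorem directly from conservation of number and one identity between $1$-forms.
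\end{abstract}

\maketitle

\section{Introduction}

A basic aim of equisingularity theory is to recognize a Whitney equisingular family from numbers attached to its individual members. Teissier began this program with isolated hypersurface singularities \cite{T1}. Gaffney extended it to complete intersections \cite{G96}, and Gaffney and Rangachev to smoothable determinantal singularities \cite{GRa}. Gaffney and Ruas \cite[Theorem 4.9]{GRu} then treated the essentially isolated determinantal singularities (EIDS) of Ebeling and Gusein-Zade \cite{EGZ}, which need be neither isolated nor smoothable. Their invariant for a stratum is a sum of two terms, the multiplicity of a pair of modules and an intersection number with a polar variety. In this paper we give a short proof of their theorem, in both directions and for any number of parameters.

The proof in \cite{GRu} builds a family of stabilizations and then relies on five earlier results: the multiplicity-polar theorem \cite{G07}, the covering theorem of \cite{GRa}, the integral closure criterion for condition W \cite{G92}, Teissier's characterization of the Whitney conditions by equidimensionality \cite{T2}, and a theorem of Kleiman and Thorup on exceptional fibers \cite{KT2}. The symmetric version in \cite{GM} takes the same route. The closest later work we know is Rangachev's \cite{Ra}. He recovers the multiplicity-polar theorem from a short excess-degree formula, but still reaches the Whitney conditions through Teissier's theorem and the specialization of integral dependence.

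We use none of these results, and no stabilizations or integral closures. Besides conservation of number, we need only Bertini's theorem and textbook facts about analytic sets. There are two steps. First, in a one-parameter family, the special fiber of a certain blowup contains an excess cycle. The jumps of both terms of the invariant are degrees of this cycle, and after a cancellation one nonnegative degree is left (Proposition \ref{jump}). Second, conormal vectors annihilate tangent vectors. On the blowup this becomes the identity \eqref{key}, and each implication we need comes from evaluating it in a suitable direction (Proposition \ref{three}). The one-parameter formula is enough, because we restrict the family to lines for necessity and pull it back to arcs for sufficiency. The result of Gaffney and Ruas is Theorem \ref{main}.

The individual ideas have a history. The computation of the first jump is the excess-degree argument of \cite[\S2]{Ra}, where a reduction to curves also appears. The isotropy argument for necessity is a form of Lagrangian specialization; see \cite{HMS,LT}. Testing boundedness at general points of a divisor on a normalized blowup is the method of \cite{T1}. That W implies the Whitney conditions is due to Kuo and Verdier; see \cite{V}. Our contribution is to combine these ideas so that the general theory is no longer needed.

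\section{Definitions and previous results}

Let $V=\Hom(\C^n,\C^{n+k})$, and for $i\le n$ let $\Sigma^i\subset V$ be the set of matrices of rank less than $i$. The manifolds $\Sigma^i\setminus\Sigma^{i-1}$ are the rank strata. Fix $t\le n$, and let $f\colon(\C^q,0)\to V$ be a holomorphic germ which, off the origin, is transverse to the rank strata of $\Sigma^t$. Then $f^{-1}(\Sigma^t)$ is called an \emph{EIDS}. We do not require $f(0)=0$. The expected dimension of $f^{-1}(\Sigma^i)$ is
\[
d_i=q-(n-i+1)(n+k-i+1).
\]
There is one invariant for each $1\le i\le t$ with $d_i\ge0$. To define it, write $\Sigma=\Sigma^i$, $d=d_i$ and $X=f^{-1}(\Sigma)$.

Suppose $d>0$, so that $X$ is reduced of pure dimension $d$. Let $G$ be the vector of $i\times i$ minors. The \emph{normal module} $N=N(X)$ is generated over $\cO_{X,0}$ by the columns of $DG\circ f$, and the \emph{Jacobian module} $JM(X)$ by the columns of $(DG\circ f)Df$. Put $M=\fm JM(X)$, where $\fm$ is the maximal ideal. The space $\Projan\mathcal R(N)\subset X\times\PP(V^*)$ is the closure of the projectivized row spaces of $DG\circ f$ at the points where this matrix has its generic rank. It has dimension $q-1$. Blow up the ideal that $M$ induces on it. Let $D$ be the exceptional divisor, and let $c_M$ and $c_N$ be the hyperplane classes given by the generators of $M$ and $N$. The \emph{multiplicity of the pair} is defined (\cite{KT1}; see \cite[\S2]{GRa}) by
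\begin{equation}\label{pair}
e(M,N)=\sum_{j=0}^{q-2}\int_D c_M^{\,q-2-j}c_N^{\,j}.
\end{equation}

The \emph{conormal space} $C(\Sigma)\subset V\times\PP(V^*)$ is the closure of the set of pairs $(A,[\xi])$ with $A\in\Sigma^i\setminus\Sigma^{i-1}$ and $\xi(T_A\Sigma)=0$. It has dimension $\dim V-1$. A general $(q-1)$-tuple $\lambda$ of linear forms in $\xi$ cuts out a subset $C_\lambda\subset C(\Sigma)$, which is empty or of pure dimension $\dim V-q$. This set projects generically one-to-one onto the \emph{polar variety} $\Gamma_d(\Sigma)\subset V$. We write $f(\C^q)\cdot\Gamma_d(\Sigma)$ for the intersection number at $(0,f(0))$ of the graph of $f$ with $\C^q\times\Gamma_d(\Sigma)$, for general $\lambda$. In \cite{GRu} the same number is also written with a stabilization in place of $f$.

\begin{defi}
$E_i(f)=e(\fm JM(X),N(X))+f(\C^q)\cdot\Gamma_d(\Sigma)$.
\end{defi}

If $d=0$, the first term is taken to be $0$. Then $\Gamma_0(\Sigma)=\Sigma$, and since $\Sigma$ is Cohen--Macaulay, $E_i(f)$ is the colength of the ideal of $i\times i$ minors of $f$. This is the convention of \cite{GRu}.

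We use conservation of number in the following form; see \cite[\S\S10.2, 14.1, 19.1]{F}. Let $\sigma$ be a holomorphic section of a vector bundle of rank $r$ on a reduced analytic space $T$. Let $\alpha$ be an $r$-dimensional analytic cycle whose support meets $\sigma^{-1}(0)$ in a compact set. The \emph{number of zeros} $\#(\sigma,\alpha)$ is the value on $\alpha$ of the pullback $\epsilon\in H^{2r}(T,T\setminus\sigma^{-1}(0))$ of the Thom class. It is additive in $\alpha$, and is a sum over the connected components of that compact set. An isolated zero contributes its intersection multiplicity. If $\alpha$ is compact, then $\#(\sigma,\alpha)$ is the integral over $\alpha$ of the top Chern class.

\begin{Lem}[Conservation of number]\label{cons}
Let $T$ have pure dimension $r+1$, and let $y\colon T\to\Delta$ be a holomorphic map to a disc, constant on no irreducible component. Let $[T_s]$ be the cycle of the divisor $y=s$. If $\sigma^{-1}(0)$ is proper over $\Delta$, then $\#(\sigma,[T_s])$ is independent of $s$.
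\end{Lem}

Indeed, for every $s$ this number is the coefficient of $[\Delta]$ in the Borel--Moore class $y_*(\epsilon\cap[T])$.

We also use three facts about a normal analytic space \cite[Chapters 6 and 7]{GrR}. Its singular set has codimension at least two. A holomorphic function extends across a nowhere dense analytic subset near which it is locally bounded. It always extends across an analytic subset of codimension at least two.

\section{Families of EIDS}

Let $U\subset\C^q$ and $Y\subset\C^\ell$ be balls about the origin, with coordinates $z$ and $y$. We shrink them when necessary, and identify $Y$ with $0\times Y$. A family is given by a holomorphic map $F\colon U\times Y\to V$ with $F(Y)\subset\Sigma^t$. Put $F_y=F(\cdot,y)$, $\cX=F^{-1}(\Sigma^t)$ and ${}_i\cX(y)=F_y^{-1}(\Sigma^i)$.

\begin{defi}
The family is \emph{good} if every $F_y$ is transverse on $U\setminus0$ to the rank strata of $\Sigma^t$. A good family is \emph{Whitney equisingular} if $Y$ and the manifolds
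\[
S_i=F^{-1}(\Sigma^i\setminus\Sigma^{i-1})\setminus Y,\qquad 1\le i\le t,
\]
form a Whitney stratification of $\cX$ near the origin.
\end{defi}

From now on the family is good. Its pullback by any holomorphic map of a disc into $Y$ is then good too. If $d_i<0$, then $S_i$ is empty. So we fix $i$ with $d_i\ge0$, drop it from the notation, and write $E(y)=E_i(F_y)$. Put
\[
P=\{(z,y,[\xi]) : z\ne0,\ (F(z,y),[\xi])\in C(\Sigma)\},
\]
and let $P^\circ$ be the part of $P$ over $S$. A subscript $y$ on a space denotes its fiber over $y\in Y$. On $P$ we have the covectors
\[
\eta=\xi\circ D_zF,\qquad \zeta=\xi\circ D_yF.
\]

\begin{Lem}\label{triv}
{\rm i)} The $S_j$ form a Whitney stratification of $\cX\setminus Y$.

{\rm ii)} The covector $\eta$ vanishes nowhere on $P$.

{\rm iii)} The pair $(P,P^\circ)$ is locally a product over $Y$. Each $P_y^\circ$ is a manifold of dimension $q-1$, dense in $P_y$.
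\end{Lem}

\begin{proof}
Let $p\in\cX\setminus Y$, and let $F(p)$ have rank $r$. We may assume that its upper left $r\times r$ block is invertible. Near $F(p)$, the Schur complement $\rho(A)=A_{22}-A_{21}A_{11}^{-1}A_{12}$ is a submersion to a space of matrices $V'$, and it lowers rank by $r$. So the rank strata are preimages of those of $V'$, and the one through $F(p)$ is $\rho^{-1}(0)$. Goodness says that $D_z(\rho\circ F)$ is onto at $p$. Hence there are local coordinates $(x,w,y)$ at $p$ with $x=\rho\circ F$.

In these coordinates each $S_j$ is the product of a cone in $V'$ with the $(w,y)$-space, and the stratum through $p$ is $x=0$. This gives i). Now write $\Sigma=\rho^{-1}(\Sigma')$. The covectors occurring in $P$ are the $\xi=\theta\circ D\rho$ with $(x,[\theta])\in C(\Sigma')$. Thus $\eta=\theta\circ D_z(\rho\circ F)\ne0$, and $P$ is locally the product of $C(\Sigma')$ with the $(w,y)$-space. This gives ii) and iii).
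\end{proof}

Let $\Pi=\PP(\C^q)\times\PP(\C^{q*})$. By ii), $P$ embeds in $U\times Y\times\Pi\times\PP(V^*)$ as the set of points $(z,y,[z],[\eta],[\xi])$. Let $B$ be the closure of $P$ in this space, and $B(y)$ the closure of $P_y$. By the Segre embedding, these are the blowups along the entries of $z\otimes\eta$ of the closures of $P$ and $P_y$ in $U\times Y\times\PP(V^*)$. They are analytic, of pure dimensions $q+\ell-1$ and $q-1$.

Let $\cL_M$ and $\cL_N$ be the pullbacks to $B$ of $\cO_\Pi(1,1)$ and $\cO_{\PP(V^*)}(1)$, with Chern classes $c_M$ and $c_N$. The map $\xi\mapsto z\otimes\eta$ between tautological lines is a section $\delta$ of $\cL_N\otimes\cL_M^{-1}$. Its zero set is $B\cap\{z=0\}$, which is proper over $Y$.

These objects compute the first term of $E(y)$. Let $d>0$ and $X={}_i\cX(y)$. At a point of $S_y$, the rows of $DG\circ F_y$ span the conormal space to $\Sigma$. So $\Projan\mathcal R(N(X))$ is the closure of $P_y$. By the chain rule, the generators of $\fm JM(X)$ induce on it the sections $z_a\eta_b$. Thus the blowup in \eqref{pair} is $B(y)$, and $D$ is the divisor of $\delta$ on $B(y)$. The first term of $E(y)$ is therefore
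\begin{equation}\label{ey}
e(y)=\sum_{j=0}^{q-2}\#(\delta_j,[B(y)]),
\end{equation}
where $\delta_j$ is the section $(\delta,0,\dots,0)$ of
\[
(\cL_N\otimes\cL_M^{-1})\oplus\cL_M^{\oplus(q-2-j)}\oplus\cL_N^{\oplus j}.
\]
Formula \eqref{ey} also holds for $d=0$, since $B(y)$ then misses $z=0$. We denote the second term of $E(y)$ by $\gamma(y)$.

\begin{Prop}\label{jump}
Suppose $\ell=1$. Then $[B_0]=[B(0)]+Z$, where $Z$ is an effective compact cycle, possibly zero, lying over $(z,y)=(0,0)$. For all small $y\ne0$,
\[
E(0)-E(y)=\int_Z c_M^{\,q-1}.
\]
\end{Prop}

\begin{proof}
By Lemma \ref{triv} iii), the cycles $[B_y]$ and $[B(y)]$ agree off $z=0$. So $[B_y]-[B(y)]$ is effective, and consists of components of the $(q-1)$-dimensional set $B\cap\{z=0\}$. This set is proper over $Y$, so only finitely many of its components meet the fibers near $y=0$. This gives $Z$, and shows that $[B_y]=[B(y)]$ for small $y\ne0$. Applying Lemma \ref{cons} to each $\delta_j$ and adding, we get
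\begin{equation}\label{jumpe}
e(y)-e(0)=\int_Z(c_N-c_M)\sum_{j=0}^{q-2}c_M^{\,q-2-j}c_N^{\,j}
=\int_Z c_N^{\,q-1}-\int_Z c_M^{\,q-1}.
\end{equation}

Put $\kappa=\int_Z c_N^{\,q-1}$. It remains to show that $\gamma(0)=\gamma(y)+\kappa$ for small $y\ne0$. It is enough to do so for all but finitely many terms of an arbitrary sequence $y_\nu\to0$ with $y_\nu\ne0$. Choose $\lambda$ general for each of the countably many values $y=0,y_1,y_2,\dots$, and view it as a section of $\cL_N^{\oplus(q-1)}$. For these values $\lambda$ computes $\gamma(y)$, and by Bertini's theorem its zeros on $B(y)$ lie in $P_y^\circ$ and are simple. Shrink $U$ so that $\lambda$ has no zero on $B(0)$ over $\overline U$. Then shrink $Y$ so that it has no zero on $B$ over $\partial U\times Y$. By Lemma \ref{cons}, $\lambda$ has exactly $\#(\lambda,Z)=\kappa$ zeros on $B(y_\nu)$ for large $\nu$.

Now consider the $V$-valued function
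\[
\sigma(z,y,A,[\xi])=F(z,y)-A\qquad\text{on } U\times Y\times C_\lambda,
\]
a space of dimension $\dim V+1$. Its zeros with $z\ne0$ are the zeros of $\lambda$ on $P$. None lies over $\partial U\times Y$, so $\sigma^{-1}(0)$ is proper over $Y$. For $y=0$ and $y=y_\nu$, the zeros with $z=0$ contribute $\gamma(y)$, by the projection formula for $C_\lambda\to\Gamma_d(\Sigma)$. For $y=0$ there are no other zeros, and for $y=y_\nu$ there are $\kappa$ others. These are simple, because the equation $F_y(z)=A$ cuts $P_y^\circ$ transversally out of $U\times C(\Sigma)$, and $\lambda$ has simple zeros on $P_y^\circ$. Lemma \ref{cons} now gives $\gamma(0)=\gamma(y_\nu)+\kappa$.
\end{proof}

\section{The main result}

By transversality, the nonzero conormal vectors to $S$ are the pairs $(\eta,\zeta)$ coming from $P^\circ$. Consider the following conditions, as $(z,y)\in S$ tends to a given point of $Y$:
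\[
{\rm (a)}\ \ |\zeta|=o(|\eta|),\qquad
{\rm (b')}\ \ |\eta\cdot z|=o(|z||\eta|),\qquad
{\rm (W)}\ \ |\zeta|=O(|z||\eta|).
\]
The secant from $(0,y')$ to $(z,y)$ is the orthogonal sum of $(z,0)$ and $(0,y-y')$. So the Whitney conditions for $(S,Y)$ at the point amount to (a) and (b$'$). The third condition is Verdier's condition W, and it clearly implies (a).

Let $Q$ and $Q(y)$ be the images of $B$ and $B(y)$ in $U\times Y\times\Pi$. Over a point of $S$, the map $\xi\mapsto\eta$ is linear and injective. So we may identify $P^\circ$ with the part of $Q$ over $S$, whose complement is a nowhere dense analytic subset. In particular, $Q$ and $Q(y)$ have pure dimensions $q+\ell-1$ and $q-1$.

Near any point of $Q$, represent the $\Pi$-coordinate by a vector $u$ and a covector $v$ with $u_a=v_b=1$, for suitable indices $a,b$. Then $z=z_au$, and on $P^\circ$ we have $\eta=\eta_bv$. The function $h=\zeta/(z_a\eta_b)$ is holomorphic on $P^\circ$ in this chart. On $P^\circ$ we also have $\eta\cdot dz+\zeta\cdot dy=0$. Dividing by $z_a\eta_b$ gives
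\begin{equation}\label{key}
v\cdot du+(v\cdot u)\,\frac{dz_a}{z_a}+h\cdot dy=0.
\end{equation}
The map $Q\to U\times Y$ is proper. Hence (b$'$) holds at a point of $Y$ if and only if $v\cdot u=0$ on the fiber of $Q$ over that point. Likewise, (W) holds if and only if $h$ is bounded near each point of that fiber.

Let $K\subset\Pi$ and $K(0)\subset\Pi$ be the fibers of $Q$ and $Q(0)$ over $(z,y)=(0,0)$. The set $K(0)$ depends only on $F_0$. It is nowhere dense in $Q(0)$, so $\dim K(0)\le q-2$.

\begin{Lem}\label{fiber}
Suppose $\ell=1$. Then $E$ is constant near $0$ if and only if $\dim K\le q-2$. In that case $K=K(0)$.
\end{Lem}

\begin{proof}
The set $K$ is the union of $K(0)$ and the image of $Z$ in $\Pi$. Since $Z$ is effective and $\cO_\Pi(1,1)$ is ample, $\int_Zc_M^{\,q-1}$ vanishes exactly when this image has dimension at most $q-2$. So the first claim follows from Proposition \ref{jump}. The hypersurface $Q_0=Q(0)\cup K$ of $Q$ has pure dimension $q-1$. If $\dim K\le q-2$, it must therefore equal $Q(0)$.
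\end{proof}

We now return to arbitrary $\ell$.

\begin{Prop}\label{three}
The following are equivalent.

{\rm 1)} Condition {\rm (b$'$)} holds at all points of $Y$ near $0$.

{\rm 2)} $E$ is constant near $0$.

{\rm 3)} Condition {\rm (W)} holds at $0$, and hence at all points of $Y$ near $0$.

\noindent If they hold and $0\in\overline S$, then $Y\subset\overline S$.
\end{Prop}

\begin{proof}
1) $\Rightarrow$ 2). Condition (b$'$) does not involve $\zeta$, so it survives restriction of the family to a line in $Y$. It is enough to show that $E$ is locally constant on each such line. After a translation, we may thus assume $\ell=1$ and work at the origin. By Lemma \ref{fiber}, we must show that $\dim K\le q-2$.

Suppose not. Then the normalization of $Q$ contains an irreducible hypersurface lying over the origin and finite over $K$. At a general point of it the normalization is smooth, and we can choose coordinates $(\tau,w_1,\dots,w_{q-1})$ with
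\[
y=\tau^r,\qquad z_a=\tau^m g,
\]
where $r,m\ge1$ and $g$ is a unit. By finiteness, we may also assume that $w\mapsto(u,v)$ is an immersion on $\tau=0$. Evaluating \eqref{key} on $\partial/\partial w_j$ gives
\[
v\cdot\frac{\partial u}{\partial w_j}+\frac{v\cdot u}{g}\,\frac{\partial g}{\partial w_j}=0,
\]
and by continuity this holds on $\tau=0$. There $v\cdot u=0$ by (b$'$), so also $v\cdot du=0$. Consider the immersion
\[
(w,\alpha,\beta)\mapsto\bigl(\alpha\,u(0,w),\ \beta\,v(0,w)\bigr)\in\C^q\times\C^{q*},\qquad \alpha,\beta\in\C\setminus0.
\]
It pulls the Liouville form back to $\beta v\cdot d(\alpha u)=0$, so it also pulls the symplectic form back to $0$. But its source has dimension $q+1$, and an isotropic subspace of $\C^q\times\C^{q*}$ has dimension at most $q$. This is a contradiction.

\smallskip
2) $\Rightarrow$ 3). We first show that $K=K(0)$. Given $p\in K$, choose a holomorphic arc in $Q$ which passes through $p$ at $s=0$ and lies in $P^\circ$ for $s\ne0$. Let $y(s)$ be its $Y$-component. The one-parameter family $F(z,y(s))$ is good, has constant $E$, and has special member $F_0$. The arc shows that $p$ lies in the set $K$ of this family. So $p\in K(0)$ by Lemma \ref{fiber}. In particular, $\dim K\le q-2$.

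Now work on the normalization $\widetilde Q$ of $Q$, near any point over the origin. It suffices to show that $h$ extends holomorphically there. Let $H$ be the hypersurface $z_a=0$. By Lemma \ref{triv} ii), the ratio $|\zeta|/|\eta|$ is continuous on $P$, and $P$ is proper over $(U\setminus0)\times Y$. So $h$ is locally bounded on $\widetilde Q\setminus H$, and extends holomorphically to that set.

The set $H$ has pure dimension $q+\ell-2$. Its fiber over $y=0$ is finite over $K$, so has dimension at most $q-2$. By semicontinuity, so do the nearby fibers. Hence $y$ has generic rank $\ell$ on every component of $H$. Thus, off an analytic set of codimension at least two in $\widetilde Q$, both $\widetilde Q$ and $H$ are smooth and $y|_H$ is a submersion. At such a point of $H$ there are coordinates $(\tau,w,y)$ on $\widetilde Q$ with $z_a=\tau^m$. Evaluating \eqref{key} on $\partial/\partial y_j$ gives
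\[
h_j=-v\cdot\frac{\partial u}{\partial y_j},
\]
which is holomorphic. So $h$ is holomorphic off a set of codimension at least two, and it extends by normality. This proves 3).

If $0\in\overline S$, then $K$ is nonempty, and we have just seen that the image of $H$ in $Y$ has interior points. The analytic set $\overline S\cap Y$ contains this image, so it equals $Y$.

\smallskip
3) $\Rightarrow$ 1). Let $p\in Q$ lie over a point of $Y$ where (W) holds. Pull \eqref{key} back to a holomorphic arc through $p$ which otherwise lies in $P^\circ$. Along the arc $h$ is bounded, hence holomorphic, and $z_a$ vanishes to some order $m\ge1$. Taking residues gives $m\,(v\cdot u)(p)=0$.
\end{proof}

\begin{theorem}[Gaffney--Ruas]\label{main}
A good $\ell$-parameter family $\cX$ of EIDS is Whitney equisingular if and only if, for each $i\le t$ with $d_i\ge0$, the number
\[
e\bigl(\fm JM({}_i\cX(y)),N({}_i\cX(y))\bigr)+F_y(\C^q)\cdot\Gamma_{d_i}(\Sigma^i)
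\]
is independent of $y$ near $0$. Both conditions are equivalent to condition {\rm (W)} at the origin for all the pairs $(S_i,Y)$.
\end{theorem}

\begin{proof}
The last two conditions are equivalent by Proposition \ref{three}. Whitney equisingularity includes (b$'$) for each $(S_i,Y)$, so it implies them. Conversely, suppose they hold. By Proposition \ref{three}, each $(S_i,Y)$ satisfies (a) and (b$'$) near the origin, and $\overline{S_i}$ either contains $Y$ or misses a neighborhood of the origin. The remaining pairs of strata are covered by Lemma \ref{triv} i).
\end{proof}

We close with an example of the cancellation in Proposition \ref{jump}.

\begin{exmp}
Let $q=t=2$ and
\[
F(z,y)=\begin{pmatrix}z_1&y\\0&z_2\end{pmatrix}.
\]
Every member is the node $z_1z_2=0$, with $JM=\fm$. The normal module is $\fm$ for $y=0$ and the whole local ring for $y\ne0$. So $(e,\gamma)$ equals $(2,2)$ at $y=0$ and $(4,0)$ elsewhere, and $E=4$ throughout. The cycle $Z$ consists of two lines, one for each branch. On each line $c_N$ has degree $1$ and $c_M$ has degree $0$. The map $B\to Q$ contracts both lines, which is why the Whitney conditions are read on $Q$ and not on $B$.
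\end{exmp}

\end{document}
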